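# Planar graphs without short chorded cycles split into a forest and a graph of maximum degree one

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that if no cycle of length at most 7 in a planar graph has a chord, then its vertex set can be partitioned into two parts, one inducing a forest and the other inducing a graph of maximum degree at most 1. This weakens the hypothesis and strengthens the conclusion of the theorem of Jin, Kang, Liu and Wang that planar graphs without 4- and 6-cycles are (1,0,0)-colorable. It also proves a conjecture of Sittitrai and Nakprasit.

## 1. Introduction

Graphs are finite and simple. A graph is *(1,0,0)-colorable* if its vertex set can be partitioned into two independent sets and a set inducing maximum degree at most 1. An *$(\mathcal F_d,\mathcal F)$-partition* is a partition of the vertex set into a set inducing a forest of maximum degree at most $d$ and a set inducing a forest. Since forests are bipartite, an $(\mathcal F_1,\mathcal F)$-partition gives a (1,0,0)-coloring.

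**Previous results.** For planar graphs without 4- and 6-cycles, the best results of this kind known to us are the following.

- They are (1,0,0)-colorable (Jin, Kang, Liu and Wang [3]).
- They have an $(\mathcal F_2,\mathcal F)$-partition (Sittitrai and Nakprasit [7]).

Sittitrai and Nakprasit conjectured the common strengthening: every such graph has an $(\mathcal F_1,\mathcal F)$-partition [7, Conjecture 1.2]. An $(\mathcal F_0,\mathcal F)$-partition is known to exist if 8-cycles [5] or 9-cycles [4] are also excluded. It also exists under the restrictions on adjacent cycles in [6], which many planar graphs without 4- and 6-cycles violate.

**New results.**

**Theorem 1.** *Every planar graph in which no cycle of length at most 7 has a chord has an $(\mathcal F_1,\mathcal F)$-partition. In particular, it is (1,0,0)-colorable.*

A chord of a 5-cycle creates a 4-cycle, and a chord of a 7-cycle creates a 4- or 6-cycle. So Theorem 1 implies the conjecture.

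**Corollary 2.** *Every planar graph without 4- and 6-cycles has an $(\mathcal F_1,\mathcal F)$-partition.*

Theorem 1 excludes no cycle length, so even its (1,0,0)-coloring statement goes beyond [3]. We do not decide whether these graphs are 3-colorable, or whether 7 can be replaced by 6. The class obtained with 6 contains all planar graphs without 4- and 5-cycles. These need not be 3-colorable [2], and their (1,0,0)-colorability is posed as a problem in [3].

**Method and credit.** We extend a precoloring of the outer cycle and use discharging. Our notion of extension combines the super-extension used for defective colorings in [3] with the one used for forests in [1, 4, 5]. The initial charges and several discharging rules come from [3], and most of our reducible configurations are forest analogues of configurations there.

The main new point is that all our vertex identifications are made along paths of length at most 3. This lets us work with outer cycles of length at most 9 and one exceptional configuration, where [3] needs length 11 and eight exceptions. The proof is self-contained.

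## 2. The extension theorem

Let $\mathcal G$ be the class of plane graphs in which no cycle of length at most 7 has a chord. Two cycles *meet in an edge* if their intersection is exactly one edge with its ends. A plane graph lies in $\mathcal G$ if and only if

$$\text{any two cycles that meet in an edge have total length at least }10.\tag{$*$}$$

**Lemma 3.** *Let $G\in\mathcal G$.*

*(a) An edge of a triangle lies on no other cycle of length at most 6.*

*(b) If $C$ is a cycle with $|C|\le 9$ and $v\notin V(C)$ has three neighbors on $C$, then $|C|=9$ and these neighbors cut $C$ into three paths of length 3.*

*Proof.* (a) Let $uvw$ be a triangle and $C$ another cycle of length at most 6 through $uv$. If $w\in V(C)$, then $uw$ or $vw$ is a chord of $C$. Otherwise $(*)$ fails.

(b) The three edges at $v$ form with $C$ three cycles of total length $|C|+6\le15$. Any two of them meet in an edge, so by $(*)$ all three have length 5. ∎

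Let the outer face of a plane graph $G$ be bounded by a cycle $D$. Vertices not on $D$ are *internal*. A *coloring* assigns a color $A$ or $B$ to every vertex of $D$ and to some internal vertices, subject to two conditions.

- **(A)** Every internal $A$-vertex has at most one $A$-neighbor, and has none on $D$.
- **(B)** Every component of the subgraph induced by the internal $B$-vertices is a tree, and at most one edge joins it to the $B$-vertices of $D$.

No condition is imposed on edges with both ends on $D$. A coloring is *total* if every vertex is colored.

Take the subgraph induced by all $B$-vertices, delete the edges with both ends on $D$, and identify all its vertices on $D$. Call the resulting multigraph $F$. Condition (B) says exactly that $F$ is a forest. Two $B$-vertices are *linked* if they belong to the same component of $F$.

**Theorem 4.** *Let the outer face of $G\in\mathcal G$ be bounded by a cycle $D$ with $|D|\le9$. Suppose that no internal vertex has three neighbors on $D$. Then every map $V(D)\to\{A,B\}$ extends to a total coloring of $G$.*

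*Proof of Theorem 1 from Theorem 4.* We seek a partition $(A,B)$ in which $A$ induces maximum degree at most 1 and $B$ induces a forest. A smallest counterexample has minimum degree at least 3. Indeed, a deleted vertex of degree at most 2 can be put into $A$ if it has no neighbor in $A$, and into $B$ otherwise.

By Euler's formula there is therefore a cycle $C$ of length at most 5, and it has no chord. Color one vertex of $C$ with $A$ and the others with $B$. By Lemma 3(b), Theorem 4 applies to each of the two closed sides of $C$ on the sphere. In the union of the two colorings, $A$ induces maximum degree at most 1. The set $B$ induces a path together with trees, each attached to the path by at most one edge. This is the required partition. ∎

### Coloring operations

An internal vertex is *light* if it has degree 3 and *heavy* if it has degree at least 4. A colored vertex is *tame* if it has color $B$, or if it is an internal $A$-vertex with no $A$-neighbor. We use three operations.

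**(O1)** An uncolored vertex may receive $B$ if its $B$-neighbors are pairwise unlinked. It may receive $A$ if it has no $A$-neighbor, or if it has exactly one and that one is tame.

**(O2)** An uncolored light vertex whose three neighbors are tame can be colored. Give it $A$ if it has at most one $A$-neighbor, and $B$ otherwise.

**(O3)** An internal vertex $v$ with at most two colored neighbors can be *settled*, as follows. If $v$ is tame, do nothing. Otherwise erase its color, if any. Then give it $A$ if it has no $A$-neighbor, and $B$ otherwise. In the last case it has at most one $B$-neighbor.

After settling, $v$ is tame. Every previously tame vertex keeps its color and stays tame, and unlinked $B$-vertices stay unlinked.

## 3. Basic structure of a minimal counterexample

Suppose that Theorem 4 is false. Fix a counterexample $G$ with $|V(G)|+|E(G)|$ minimum, and a map on $V(D)$ that does not extend. All colorings of graphs with outer cycle $D$ are understood to extend this map.

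The cycle $D$ has no chord, since a chord could be deleted, and $G$ has an internal vertex. For every nonempty set $S$ of internal vertices, $G-S$ has a total coloring. We do not assume that $G$ is connected.

For $3\le k\le6$, a *$k$-face* is a bounded face whose boundary is a $k$-cycle.

**Lemma 5.**

*(a) Every internal vertex has degree at least 3.*

*(b) Let $C\ne D$ be a cycle of length at most 9 with a vertex inside it. Then $|C|=9$, exactly one vertex lies inside $C$, and this vertex is light and lies on no triangle.*

*(c) If an internal vertex has two neighbors on $D$, then one of the two paths of $D$ between them has length at least 7.*

*(d) A 3-face shares no edge with another $k$-face, $k\le6$. A 4-face shares no edge with another 4-face or with a 5-face.*

*Proof.* (a) Otherwise delete the vertex, color the rest, and settle it.

(b) Suppose that no vertex inside $C$ has three neighbors on $C$. Delete the vertices inside $C$ and color the rest. By minimality, the colors on $C$ extend to the subgraph drawn in the closed disc bounded by $C$, with $C$ as its outer cycle. This adds no $A$-neighbor to an $A$-vertex of $C$. It adds to $B$ only trees attached by at most one edge each. So we obtain a total coloring of $G$, a contradiction.

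Hence some $v$ inside $C$ has three neighbors on $C$. By Lemma 3(b), $|C|=9$, and the three edges cut the disc into regions bounded by 5-cycles. By what we have just shown, these regions contain no vertices. They contain no chords either. Thus $v$ is the only vertex inside $C$ and has degree 3. By Lemma 3(a), it lies on no triangle.

(c) Otherwise the two edges cut the interior of $D$ into two regions bounded by cycles of length at most 8. By (b), the given vertex is the only internal vertex. By (a), it has three neighbors on $D$, a contradiction.

(d) The first statement follows from Lemma 3(a). Suppose that a 4-face $uvwz$ shares $uv$ with another 4- or 5-face $g$. By $(*)$ they share a further vertex, say $w$. Since the boundary of $g$ has no chord, it contains $vw$. The path $uvw$ now lies on two bounded faces, so $v$ is an internal vertex of degree 2. This contradicts (a). ∎

In particular, every triangle containing an internal vertex bounds a face.

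**Lemma 6 (identification).** *Let $S$ be a set of internal vertices. Let $P$ be a path of length 2 or 3 with ends $x,y\notin S$ and all other vertices in $S$. Suppose that, on each of the two sides of $P$, some edge goes from an inner vertex of $P$ to a vertex of $S\setminus V(P)$ that lies on a triangle. Then $G-S$ has a total coloring in which either*

- *$x$ and $y$ both have color $A$ and at least one of them is tame, or*
- *$x$ and $y$ both have color $B$ and are unlinked.*

*Proof.* If $Q$ is an $x$–$y$ path in $G-S$, then the cycle $P\cup Q$ has a vertex of a triangle inside it. By Lemma 5(b), its length is at least 10. Hence

$$\operatorname{dist}_{G-S}(x,y)\ge7.$$

Any two vertices of $D$ are at distance at most 4 on $D$. So in $G-S$ the distances from $x$ to $D$ and from $y$ to $D$ have sum at least 3.

Identify $x$ and $y$ in $G-S$ along the curve $P$. The result is a simple plane graph $G'$ with outer cycle $D$, and $D$ still has no chord. Every cycle of length at most 6 in $G'$ comes from a cycle of $G-S$ containing at most one of $x,y$. Therefore $G'$ satisfies $(*)$.

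An internal vertex of $G'$ with three neighbors on $D$ could arise in only two ways. Either both $x$ and $y$ have neighbors on $D$, or one of them is on $D$ and the other is within distance 2 of $D$. Both are excluded above.

By minimality, $G'$ has a total coloring. Give both $x$ and $y$ the color of the identified vertex.

Suppose that this color is $A$. If $x$ and $y$ are both internal, they have at most one $A$-neighbor between them. If one is on $D$, the other is internal and has no $A$-neighbor. In both cases one of them is tame.

Suppose that the color is $B$. The forest $F$ for $G'$ arises from the multigraph $F$ for $G-S$ by identifying the two distinct vertices representing $x$ and $y$. So the latter multigraph is a forest, with $x$ and $y$ in different components. ∎

## 4. Reducible configurations

A face is *internal* if all its vertices are internal. A *$(d_1,d_2,d_3)$-face* is an internal 3-face whose vertices have these degrees. Here $d^-$ means at most $d$, and $d^+$ means at least $d$.

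Let $v$ be a light vertex on a 3- or 4-face $f$. By Lemma 5(d), $f$ is the only such face at $v$. The neighbor $v'$ of $v$ not on $f$ is its *outer neighbor*, and $vv'$ is an *outer edge* of $f$. By Lemma 3(a), an outer edge of a 3-face lies on no cycle of length at most 6. By Lemma 5(d), an outer edge of a 4-face lies on no 3-, 4- or 5-face.

An internal 3-face is *weak* if one of its light vertices has a light outer neighbor. A 5-face is *small* if it has four light vertices and one heavy vertex.

**Lemma 7.**

*(a) Every light vertex has a neighbor that is not light.*

*(b) Let $f$ be an internal 3- or 4-face whose vertices are all light, except possibly one of degree 4. Then no light vertex of $f$ has a light outer neighbor.*

*(c) No edge at a heavy vertex of degree 5 lies on two small 5-faces.*

*Proof.* If a statement fails, we find a set $L$ of light vertices inducing a connected subgraph, a vertex $v\in L$, and possibly one heavy vertex $u$, with two properties. All neighbors of $v$ lie in $L\cup\{u\}$, and $u$ has at most two neighbors outside $L$.

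- In (a), $L$ consists of $v$ and its neighbors.
- In (b), $L$ consists of the light vertices of $f$ and the light outer neighbor of $v$, and $u$ is the vertex of degree 4 if there is one.
- In (c), the edge is $uv$, and $L$ consists of the light vertices of the two faces.

Delete $L$ and $u$, and color the rest. Settle $u$. Then settle the vertices of $L\setminus\{v\}$ in order of nonincreasing distance from $v$ in $G[L]$. Each has an uncolored neighbor when its turn comes. Finally color $v$ by (O2). This gives a total coloring, a contradiction. ∎

**Lemma 8.** *There is no internal 5-face $f=u_1u_2u_3u_4u_5$ with $d(u_1)\le4$ and $u_2,\dots,u_5$ light.*

*Proof.* Suppose there is. Let $x,z,y$ be the neighbors of $u_2,u_3,u_4$, respectively, that are not on $f$. By Lemma 7(a), $z$ is not light. By Lemma 3(a), $z\notin\{x,y\}$. Put $H=G-V(f)$.

Consider any $x$–$y$ path $Q$ in $H$ of length at most 5, allowing length 0. With $xu_2u_3u_4y$ it forms a cycle $C$ of length at most 9. The vertices $u_1,u_5$ lie on one side of $C$ and the edge $u_3z$ lies on the other. By Lemma 5(b), $u_1$ and $u_5$ lie outside $C$, and $z$ lies on $Q$.

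The chord $u_3z$ divides $C$ into cycles $C_1,C_2$ of total length $|Q|+6$. Each meets the boundary of $f$ in an edge, so each has length at least 5. Therefore

$$|Q|\ge4,\qquad z\text{ is an inner vertex of }Q,\qquad |C_1|,|C_2|\le|Q|+1.\tag{1}$$

In particular, $x$ and $y$ are distinct and nonadjacent. They are not both on $D$. Otherwise both paths of $D$ between them would have length 4 or 5, and both would contain $z$.

Let $H'=H+xy$, with the new edge drawn along $xu_2u_3u_4y$. Suppose that two cycles $K,R$ of $H'$ meet in an edge $e$ and $|K|+|R|\le9$. One of them contains $xy$, say $K=Q+xy$. By (1), every cycle through $xy$ has length at least 5, so $R\subseteq H$. Then $R$ meets the cycle $C_i$ containing $e$ in an edge, and $|C_i|\le|K|$. This contradicts $(*)$ in $G$. Hence $H'\in\mathcal G$.

Suppose that an internal vertex of $H'$ has three neighbors on $D$. At least two of them are its neighbors in $G$. By Lemma 3(b), these two cut $D$ into paths of lengths 3 and 6, contrary to Lemma 5(c).

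Thus $H'$ has a total coloring. In its restriction to $H$, at least one of $x,y$ is tame: if both have color $A$, then both are internal and have no other $A$-neighbor. Choose $v\in\{u_2,u_4\}$ whose neighbor outside $f$ is tame. Settle $u_1$. Then settle, in order, the inner vertices of the two paths of $f$ from $u_1$ to $v$. Color $v$ by (O2), a contradiction. ∎

### Soft faces

Let $x$ be heavy. A *soft face of $x$* is a face $g$ of one of two kinds. With each we fix a set $Z(g)$ of three vertices.

1. $g$ is a $(3,3,4^-)$-face with an outer edge $ux$. We call $ux$ a *soft edge* and put $Z(g)=V(g)$.
2. $g=xuw$, where $u$, $w$ and the outer neighbor $u'$ of $u$ are light. We put $Z(g)=\{u,w,u'\}$.

These faces allow a fourth operation.

**(O4)** If $x$ is tame and $Z(g)$ is uncolored, then the coloring extends to $Z(g)$.

To see this, settle the two vertices of $Z(g)\setminus\{u\}$, starting with the one of degree 4 if there is one. Then color $u$ by (O2). If $x$ has color $B$, it stays tame, so (O4) can be applied to several soft faces of $x$ in turn.

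*Distinctness.* The configurations in Lemmas 9–12 consist of triangles and their outer edges, attached in a tree-like way, with one further edge $xy$ in Lemma 10. Any two named vertices are joined within the configuration by a path of length at most 5. An edge of a triangle lies on no other cycle of length at most 6, and an outer edge of a triangle lies on none. Hence the named vertices, including those of the sets $Z(g)$, are all distinct.

**Lemma 9.** *Let $x$ be heavy.*

*(a) Some neighbor of $x$ lies on no soft face of $x$.*

*(b) If $x$ lies on a weak face $xva$, then some neighbor of $x$ other than $v,a$ lies on no soft face of $x$.*

*Proof.* (a) Otherwise delete $x$ and all the sets $Z(g)$, and color the rest. Give $x$ color $B$ and apply (O4).

(b) Suppose not, and let $v$ be light with light outer neighbor $v'$. Delete $x,v,v'$ and the sets $Z(g)$ for the soft faces $g\ne xva$ of $x$. Color the rest, give $x$ color $B$, and settle $v'$. If $a$ has color $A$, then $x$ has no $B$-neighbor, so $v$ may receive $B$. Otherwise color $v$ by (O2). Finish by (O4). ∎

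**Lemma 10.** *Let $g$ be a soft face of a heavy vertex $x$. Let $xva\ne g$ be an internal 3-face with $v$ light and $d(a)\le4$. Then $x$ cannot have exactly one neighbor outside $\{v,a\}\cup V(g)$.*

*Proof.* Suppose that $y$ is the only such neighbor, and let $v'$ be the outer neighbor of $v$. Around $x$, the vertex $y$ is consecutive with exactly one of $v,a$. Call that one $s$ and the other $t$. The path $txy$ has $s$ on one side and a vertex of $Z(g)$ on the other.

Apply Lemma 6 to this path with $S=\{x,s\}\cup Z(g)$. By (O4), it suffices to color $G-Z(g)$ so that $x$ is tame.

*Case 1: $t=a$.* If $a$ and $y$ have color $A$, give both $x$ and $v$ color $B$. Otherwise $a$ and $y$ are unlinked $B$-vertices. Color $(x,v)$ with $(A,B)$ if $v'$ has color $A$, and with $(B,A)$ if $v'$ has color $B$.

*Case 2: $t=v$.* Erase the color of $v$ and settle $a$. Since $v$ had the same color as $y$, condition (A) and Lemma 6 give two facts. If $y$ has color $A$, then $v'$ is now tame. If $y$ has color $B$, then $v'$ has color $A$ or is not linked to $y$. We continue as follows.

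- If $y$ has color $A$, give $x$ color $B$ and color $v$ by (O2).
- If $y$ has color $B$ and $a$ has color $A$, give both $x$ and $v$ color $B$.
- If $y,a$ have color $B$, and $v'$ has color $A$ or is not linked to $a$, color $(x,v)$ with $(A,B)$.
- If $y,a,v'$ have color $B$ and $v'$ is linked to $a$, then $a$ is not linked to $y$. Color $(x,v)$ with $(B,A)$.

In every case $x$ is tame, a contradiction. ∎

A heavy vertex of degree 4 is *poor* if it lies on a weak $(3,4,4)$-face. It is *busy* if it is incident with two soft edges.

**Lemma 11.** *A poor vertex lies on only one $(3,4^-,4)$-face.*

*Proof.* Let $x$ lie on a weak $(3,4,4)$-face $xva$, where $v$ and its outer neighbor $v'$ are light. Suppose that $xwc$ is a second internal 3-face with $w$ light and $d(c)\le4$. Let $w'$ be the outer neighbor of $w$. Up to reflection, there are two cyclic orders around $x$.

- If the order is $v,a,w,c$, apply Lemma 6 to the path $axc$ with $S=\{x,v,w\}$.
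- If the order is $v,a,c,w$, apply Lemma 6 to the path $v'vxc$ with $S=\{x,v,w,a\}$.

Now settle $a,v',c$. Only $x,v,w$ remain uncolored. By Lemma 6 and the properties of settling, $a,v',c$ are tame and are not three mutually linked $B$-vertices. Use the first of the following cases that applies.

1. *$c$ has color $B$ and $w'$ has color $A$.* Color $(x,w)$ with $(A,B)$. If $a$ has color $A$, give $v$ color $B$. Otherwise $x$ is tame, and we color $v$ by (O2).
2. *$a,c$ are not two linked $B$-vertices.* Give $x$ color $B$ and color $v$ by (O2). If $w'$ has color $A$, then so does $c$, and $w$ may receive $B$. Otherwise color $w$ by (O2).
3. *$a,c$ are linked $B$-vertices.* Then $w'$ has color $B$, and $v'$ has color $A$ or is not linked to $a$. Color $(x,v)$ with $(A,B)$, and color $w$ by (O2).

Each case gives a total coloring, a contradiction. ∎

**Lemma 12.** *If every vertex of a $(4,4,4)$-face is poor or busy, then all three are busy.*

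*Proof.* Let $x_1x_2x_3$ be the face. No $x_i$ is both poor and busy. Suppose that at least one is poor.

For each poor $x_i$, let $x_iv_ia_i$ be its weak face, where $v_i$ and its outer neighbor $v_i'$ are light. Let $S$ consist of $x_1,x_2,x_3$, the vertices $v_i$, and the sets $Z(g)$ for the two soft faces of each busy $x_i$.

We first color $G-S$ and two of the $x_i$ so that these two have color $B$, the third is poor, and all $a_i$ and $v_i'$ are tame.

If some $x_i$ is busy, we may assume that $x_2$ is busy and $x_3$ is poor. Color $G-S$ and settle all $a_i$ and $v_i'$. Give color $B$ to $x_1$ and then to $x_2$. Each has at most one colored neighbor when its turn comes.

If all three are poor, name them so that the cyclic order around $x_1$ is $a_1,v_1,x_2,x_3$, up to reflection. The path $a_1x_1x_2a_2$ has $v_1$ on one side and $x_3$ on the other. Apply Lemma 6 to it, and settle all $a_i$ and $v_i'$. Then $a_1,a_2$ are not two linked $B$-vertices, so $x_1$ and $x_2$ may both receive $B$.

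In both cases, give $x_3$ color $A$. This is allowed because its only possible $A$-neighbor $a_3$ is tame. If $a_3$ has color $A$, give $v_3$ color $B$. Otherwise color $v_3$ by (O2). Color every other $v_i$ by (O2), and the sets $Z(g)$ by (O4). This is a total coloring, a contradiction. ∎

## 5. Discharging

Give each vertex $v$ charge $5d(v)-14$. Give each bounded face $f$ charge $2|f|-14$, where $|f|$ is the total length of its boundary walks. By Euler's formula, which is an inequality if $G$ is disconnected, the total charge is at most

$$-28-(2|D|-14)=-14-2|D|.\tag{2}$$

The 3-, 4-, 5- and 6-faces start with $-8,-6,-4$ and $-2$. Vertices of degree $3,4,5,6$ start with $1,6,11,16$. Move charge by the following rules.

**R1.** A light vertex gives $\frac13$ to each incident 5- or 6-face. If it lies on a 3- or 4-face, it gives that face all its remaining charge.

**R2.** Let $v$ be a light vertex on a 3- or 4-face $f$, and suppose that its outer neighbor $v'$ is not light. Then $v'$ gives $f$:

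- $\frac53$ if $f$ is a $(3,3,4^-)$-face;
- $1$ if $f$ is any other 3-face;
- $\frac12+\frac i3$ if $f$ is a 4-face, where $i$ is the number of 6-faces containing $vv'$.

**R3.** A heavy vertex gives $\frac13$ to each incident 6-face, $\frac83$ to each incident small 5-face, and $\frac32$ to each other incident 5-face.

**R4.** Let a heavy vertex $x$ lie on a 4-face $f$. Let $j\in\{0,1,2\}$ be the number of edges of $f$ at $x$ that lie on a 6-face. If $d(x)=4$, then $x$ gives $f$ the amount $\frac73$ when $j=0$, and $\frac83$ otherwise. If $d(x)\ge5$, it gives $\frac{10}3+\frac j3$.

**R5.** A heavy vertex of degree 4 gives $\frac72$ to an incident weak $(3,4,4)$-face. To any other incident 3-face it gives $\frac52$ if the vertex is poor, $\frac83$ if it is busy, and $3$ otherwise.

**R6.** A heavy vertex of degree at least 5 gives an incident 3-face:

- $6$ if it is a weak $(3,3,5^+)$-face;
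- $\frac92$ if it is a weak $(3,4,5^+)$-face;
- $4$ if it is a weak $(3,5^+,5^+)$-face or a non-weak $(3,4^-,5^+)$-face;
- $3$ otherwise.

**R7.** For each edge $xy$ with $x$ on $D$ and $y$ internal, $x$ gives each $k$-face containing $xy$ the amount $\frac72,\frac{17}6,\frac74,\frac23$ for $k=3,4,5,6$, respectively.

A light vertex ends with nonnegative charge. By Lemma 5(d), it gives $1$ to an incident 3-face and at least $\frac13$ to an incident 4-face. If a light vertex of a 4-face has a non-light outer neighbor, then R1 and R2 together contribute $\frac32$ to the face through that vertex.

### 5.1. Every $k$-face, $3\le k\le6$, ends with nonnegative charge

**Faces meeting $D$.** Such a face has an internal vertex, since $D$ has no chord and $G\ne D$. So R7 applies to at least two of its edges. A 3-face receives at least $7+1=8$, and a 4-face at least $\frac{17}3+\frac13=6$.

A 5- or 6-face has at least two internal vertices. Otherwise an internal vertex would be adjacent to both ends of a path of $D$ of length 3 or 4, contrary to Lemma 5(c). So a 5-face receives at least $\frac72+\frac23>4$, and a 6-face at least $\frac43+\frac23=2$.

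**Internal 5- and 6-faces.** A 6-face receives $2$. By Lemma 8, a 5-face has a heavy vertex. It receives $\frac83+\frac43=4$ if it is small, and at least $2\cdot\frac32+1=4$ otherwise.

**Internal 4-faces.** We distinguish cases by the heavy vertices of the face.

- With at least three heavy vertices, it receives at least $7$.
- With exactly two, split its vertices into two pairs, each a heavy and a light vertex joined by an edge of the face. A pair gives at least $\frac83+\frac13$ if its edge lies on a 6-face, and at least $\frac73+\frac23$ otherwise. The total is at least $6$.
- With none, or with exactly one and that of degree 4, Lemma 7(b) applies. The face receives $4\cdot\frac32=6$, or at least $3\cdot\frac32+\frac73>6$.
- Suppose that the only heavy vertex $x$ has degree at least 5. The opposite vertex accounts for $\frac32$ by Lemma 7(a). The other two light vertices give at least $\frac43-\frac j3$, with $j$ as in R4. The total is at least $\frac32+\frac43+\frac{10}3>6$.

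**Internal 3-faces.** By Lemma 7(b), no $(3,3,4^-)$-face is weak. By Lemmas 10 and 11, a vertex of degree 4 on a non-weak $(3,4^-,4)$-face is neither busy nor poor. So the amounts received are at least the following, each of which is at least $8$.

| Type | Weak | Not weak |
|---|---|---|
| $(3,3,3)$ | does not occur | $3+3\cdot\frac53$ |
| $(3,3,4)$ | does not occur | $2+2\cdot\frac53+3$ |
| $(3,4,4)$ | $1+\frac72+\frac72$ | $1+1+3+3$ |
| $(3,3,5^+)$ | $2+6$ | $2+2+4$ |
| $(3,4,5^+)$ | $1+\frac52+\frac92$ | $1+1+\frac52+4$ |
| $(3,5^+,5^+)$ | $1+4+4$ | $1+1+3+3$ |
| $(4^+,4^+,5^+)$ | does not occur | $\frac52+\frac52+3$ |

By Lemma 12, a $(4,4,4)$-face receives either $3\cdot\frac83=8$ or at least $3+\frac52+\frac52=8$.

### 5.2. Every heavy vertex ends with nonnegative charge

Fix a heavy vertex $x$. Split each gift under R3–R6 equally between the two edges of the receiving face at $x$. Assign each gift under R2 to the corresponding outer edge. The *load* of an edge at $x$ is the total assigned to it. We must show that the loads sum to at most $5d(x)-14$.

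An edge at $x$ is *loose* if it lies on no 3- or 4-face. A loose edge is *shielded* if it is consecutive around $x$ with an edge of a 3-face or with an outer edge of a 3-face. The face between these two edges receives nothing.

An outer edge of a 3-face has load $\frac53$ if it is soft, and $1$ otherwise. An outer edge of a 4-face has load $(1+i)/2$, with $i$ as in R2. Any other loose edge carries only halves of gifts under R3. This gives the following bounds.

- **(L1)** A soft edge has load $\frac53$. Any other loose edge on no small 5-face has load at most $\frac32$, and at most $1$ if it is shielded.
- **(L2)** An edge on a small 5-face has load at most $\frac83$, and at most $\frac43$ if it is shielded. If $d(x)=5$, its load is at most $\frac43+\frac34=\frac{25}{12}$, by Lemma 7(c). If $d(x)=4$, there is no such edge, by Lemma 8.
- **(L3)** The two edges of a 3-face at $x$ have total load equal to the gift to that face, which is at most $6$.
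- **(L4)** If $d(x)=4$, the two edges of a 4-face at $x$ have total load at most $3$, and exactly $\frac73$ when $j=0$. If $d(x)\ge5$, their total load is $\frac{10}3+\frac j2\le\frac{13}3$.

**Degree 4 (charge 6).** If $x$ lies on two 3-faces, it gives at most $3+3$ or $\frac72+\frac52$, by Lemma 11.

Suppose that $x$ lies on exactly one 3-face. If it also lies on a 4-face, then $j=0$ and the total is at most $\frac72+\frac73<6$. Otherwise the other two edges are loose and shielded, and there are three possibilities.

- If $x$ is poor, neither edge is soft, by Lemma 10. The total is at most $\frac72+2$.
- If $x$ is busy, the total is $\frac83+\frac{10}3=6$.
- Otherwise the total is at most $3+\frac53+1<6$.

Suppose that $x$ lies on no 3-face. If no edge is soft, (L1) and (L4) give at most $6$. So assume that some edge is soft.

If $x$ lies on a 4-face, consider the other two edges. Either both are soft and $j=0$, or one is soft and the other is shielded and not soft. The total is at most $\frac73+\frac{10}3$ or $3+\frac53+1$, and both are less than $6$.

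If $x$ lies on no 4-face, not all edges are soft, by Lemma 9(a). So some non-soft edge is shielded, and the total is at most $1+3\cdot\frac53=6$.

**Degree 5 (charge 11).** If all five edges are loose, the total is at most $5\cdot\frac{25}{12}<11$.

Suppose that exactly three edges $e_1,e_2,e_3$, in this order, are loose. It suffices to show that their loads sum to at most $5$. This follows from (L1) if none lies on a small 5-face.

Otherwise, by Lemma 5(d) and symmetry, a small 5-face lies between $e_1$ and $e_2$. The only other possible 5-face at $x$ lies between $e_2$ and $e_3$, and it is not small. If it is present, the three loads are at most $\frac32,\frac{25}{12},\frac{11}{12}$. If it is not, they are at most $\frac32,\frac32,\frac53$. Both sums are less than $5$.

Suppose finally that only one edge $e$ is loose. It lies on no 5-face, so its load is at most $\frac53$. If $x$ lies on no weak $(3,3,5)$-face, the total is at most $\frac92+\frac92+\frac53<11$. So assume that it lies on one. That face is a soft face of $x$, and $e$ is shielded. Let $h$ be the other 3- or 4-face at $x$.

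- If $h$ is a 4-face, then $j\le1$, and $j=0$ when $e$ is soft. The total is at most $6+\frac{23}6+1<11$ or $6+\frac{10}3+\frac53=11$.
- If $h$ is a 3-face, it is not a $(3,4^-,5)$-face, by Lemma 10. If $h$ is weak, then $e$ is not soft by Lemma 9(b), and the total is at most $6+4+1=11$. Otherwise the total is at most $6+3+\frac53<11$.

**Degree 6 (charge 16).** We distinguish cases by the number of 3-faces at $x$.

- With none, the total is at most $6\cdot\frac83=16$.
- With one, either $x$ lies on a 4-face or two loose edges are shielded. The total is at most $6+\frac{13}3+2\cdot\frac83<16$.
- With two, the remaining two edges either lie on a 4-face with $j=0$, or are loose and shielded. The total is at most $12+\frac{10}3<16$.
- With three, if at most one is a weak $(3,3,6)$-face, the total is at most $6+\frac92+\frac92=15$. If two are, the third is not weak by Lemma 9(b), and the total is at most $6+6+4=16$.

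**Degree $d\ge7$.** By (L1)–(L4), the total is at most $3d\le5d-14$.

### 5.3. The outer cycle and the contradiction

By Lemma 5(d), a vertex of $D$ gives at most $\frac72$ for each edge joining it to an internal vertex. The extreme cases are a 3-face, a 4-face with a 6-face, and two 5-faces. An outer edge costs at most $\frac53$ or $\frac76+\frac43$.

So a vertex of $D$ of degree 2 ends with $-4$, and one of degree $d\ge3$ ends with at least

$$5d-14-\tfrac72(d-2)\ge-\tfrac52.$$

Let $m$ be the number of vertices of $D$ of degree at least 3. Let $\sigma$ be the total final charge of the bounded faces. Internal vertices end with nonnegative charge, so (2) gives $-4|D|+\frac32m+\sigma\le-14-2|D|$. That is,

$$\tfrac32m+\sigma\le2|D|-14\le4.\tag{3}$$

We claim that a bounded face $f$ ends with nonnegative charge unless it is incident with every edge of $D$. Faces give nothing away, so this is clear if $|f|\ge7$. Otherwise the boundary of $f$ contains a cycle $C$ of length at most 6 with $f$ inside it. If $C\ne D$, then $C$ has no chord and no vertex inside it. So $f$ is a $k$-face, and Section 5.1 applies.

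Suppose that some bounded face is incident with every edge of $D$. It is the only such face, and its length exceeds $|D|$, because $G$ has an internal vertex and no isolated vertex. Then $\sigma>2|D|-14$, contrary to (3).

Hence no such face exists. It follows that all bounded faces end with nonnegative charge and that $m\ge2$. By (3), we have $m=2$, $|D|=9$ and $\sigma\le1$.

Let $p,q$ be the two vertices of $D$ of degree at least 3. The longer path of $D$ between them has length $\ell\ge5$ and lies on a single bounded face $f$. The rest of the boundary walk containing this path joins $p$ to $q$ and uses no edge of $D$. It has length at least 2, since $D$ has no chord. If $\ell=5$, it has length at least 3, by Lemma 5(c).

Thus $|f|\ge8$, so $\sigma\ge2$, a contradiction. This proves Theorem 4, and with it Theorem 1 and Corollary 2. ∎
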